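# Collisions and transverse stability of D'Alembert waves of arbitrary shape in the cKP3-4 equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The combined KP3–KP4 (cKP3-4) equation has multiple soliton solutions and also D'Alembert waves, which are travelling waves with an arbitrary profile. We merge the two families. For every smooth bounded profile and any $N$ line solitons moving relative to it, we construct a global bounded solution describing their collision and find the outgoing profile. Unless the solitons come in mirror pairs, a localized wave can keep its shape only if it is a soliton molecule with at most $2N$ members. We then determine the unstable transverse spectrum of every such wave. The wave is spectrally stable if and only if the Lyapunov exponents of its Schrödinger operator are monotone in the spectral parameter. Pulses, kinks and soliton molecules are spectrally stable. All nonconstant periodic waves and periodic kinks are unstable, and exact solutions show that this instability is nonlinear.

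## 1. Introduction

A travelling wave of the linear equation $u_{tt}=c^2u_{xx}$ may have any shape. By superposition it also survives every collision and every small disturbance. The Korteweg–de Vries and Kadomtsev–Petviashvili (KP) equations allow only special shapes. Lou [1] showed that arbitrary shapes return in the cKP3-4 equation
$$u_t=a(6uu_x+u_{xxx}-3w_y)+b(2wu_x-z_y+u_{xxy}+4uu_y),\qquad w_x=u_y,\quad z_x=w_y, \tag{1}$$
where $b\ne0$. (The factor 6, misprinted in the arXiv version of [1], is as in [2].) Put
$$X=x-\frac ab\,y-\frac{2a^3}{b^2}\,t,\qquad Y=y+\frac{3a^2}{b}\,t,\qquad T=bt. \tag{2}$$
Then $u=U(X)$ solves (1) for every function $U$. Lou also found $N$-soliton solutions and soliton molecules, and he left open how the solitons interact with these D'Alembert waves. With no superposition principle available, one must ask:

*What does a collision do to a D'Alembert wave of arbitrary shape, and which shapes are stable?*

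Later work on (1) gave its Painlevé property, Bäcklund transformations and symmetries [2], and molecules built from solitons, breathers and lumps [3]. For the Nizhnik–Novikov–Veselov equation, solitons were combined with special D'Alembert waves in [4]. For the KP equation, solitons have been placed on decaying backgrounds [5] and on cnoidal waves [6]. Transverse stability of KP solitons and cnoidal waves was studied by the dressing method in [7,8] and by spectral methods in [9,10]. In these stability studies the profile solves an ordinary differential equation. To our knowledge, neither half of the question has been answered for an arbitrary profile.

We answer both. Section 2 prepares the tools. Section 3 gives the collision solution, which reduces to Lou's D'Alembert wave for $N=0$ and to his $N$-soliton formula for $U=0$. Section 4 gives a necessary and sufficient condition for spectral stability and applies it to all the examples of [1]. Section 5 summarizes.

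Throughout, a *profile* is a real function that is bounded together with all its derivatives.

## 2. Normal form and Darboux transformation of the cKP3-4 equation

Write $u=\varphi_x$, $w=\varphi_y$, and eliminate $z$ by differentiating (1) in $x$. The resulting equation is the compatibility condition for recovering $z$, so nothing is lost. In the variables (2), the nonlinear and fifth-order terms containing $a$ cancel. The remaining terms are handled by
$$\partial_y^3+3\tfrac ab\,\partial_x\partial_y^2=\partial_Y^3-3\tfrac{a^2}{b^2}\,\partial_X^2\partial_Y+2\tfrac{a^3}{b^3}\,\partial_X^3 .$$
We obtain
$$\varphi_{XXT}=(\varphi_{XXXY}+4\varphi_X\varphi_{XY}+2\varphi_Y\varphi_{XX})_X-\varphi_{YYY}. \tag{3}$$
This is the KP4, or Date–Jimbo–Kashiwara–Miwa, equation [11], and (2) is the usual shift of the spectral parameter. The D'Alembert waves are the solutions $\varphi=\Phi(X)$ with $\Phi'=U$. In particular they exist for KP4 alone, where they are stationary. Equation (3) is invariant under $(Y,T)\to(-Y,-T)$.

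Let $H=\partial^2+U$, where $\partial=\partial_X$. The next lemma is the classical binary Darboux transformation [12,13]. We include its proof to fix the potential $\varphi$.

**Lemma 1.** *Let $Hf_j=E_jf_j$ for $j=1,\dots,N$, with $E_k\ne\bar E_j$ for all $j,k$. Let $G$ be a constant Hermitian matrix, and put*
$$\psi_j=f_je^{iE_jY+2iE_j^2T},\qquad M_{jk}=G_{jk}+\frac{\bar\psi_j\psi_{k,X}-\bar\psi_{j,X}\psi_k}{E_k-\bar E_j}.$$
*If $\det M$ never vanishes, then $\varphi=\Phi+2\partial\ln|\det M|$ is a real solution of (3).*

*Proof.* The matrix $M$ is Hermitian, and $M_X=\psi^\dagger\psi$, where $\psi$ is the row $(\psi_j)$. Put $\chi=\psi M^{-1}$ and $W=1-\chi\partial^{-1}\psi^\dagger$.

Let $(s,A)$ be $(Y,iH)$ or $(T,2iH^2)$. Then $\psi_s=A\psi$ and $\psi^\dagger_s=-A\psi^\dagger$. Let $\tilde A$ be the differential part of $WAW^{-1}$. Define differential operators $\mathcal C,\mathcal D$ by
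$$\partial^{-1}\psi^\dagger A=\mathcal C+\partial^{-1}(A\psi^\dagger),\qquad \tilde A\circ\chi=(\tilde A\chi)+\mathcal D\partial .$$
The formula for $M$ gives $\mathcal C\psi=M_s$. The differential parts of $WA$ and $\tilde AW$ agree, so $A-\chi\mathcal C=\tilde A-\mathcal D\psi^\dagger$. Applying this identity to $\psi=\chi M$ yields $\chi_s=\tilde A\chi$. The integral parts then give $W_s=\tilde AW-WA$.

Thus $W$ conjugates the commuting operators $\partial_Y-iH$ and $\partial_T-2iH^2$ to commuting operators $\partial_Y-i\tilde H$ and $\partial_T-2i\tilde B$. Since $\chi\psi^\dagger=\partial\ln|\det M|$, we have $\tilde H=\partial^2+u$ with $u=\varphi_X$. Moreover,
$$(\tilde B-\tilde H^2)W=\tfrac1{2i}W_T+i(\tilde HW_Y+W_YH),$$
so $\tilde B=\tilde H^2-i\varphi_Y\partial+\mu$ for some function $\mu$. The coefficients of $\partial^1$ and $\partial^0$ in the commutation relation are
$$2i\mu_X=u_{XY}-i\varphi_{YY},\qquad \tfrac12u_T=u_{XXY}+2uu_Y+\varphi_Yu_X+\mu_Y-i\mu_{XX}.$$
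Eliminating $\mu$ gives (3). ∎

For nonreal $E$, Weyl's theory [14] provides solutions $f_\pm(X,E)$ of $Hf=Ef$ that are square integrable near $\pm\infty$. They are unique up to factors, and $m_\pm=f_\pm'/f_\pm$ are holomorphic in $E$. Below, $\asymp$ means that a ratio lies between two positive constants.

**Lemma 2.** *The following hold uniformly in $X$ and locally uniformly in nonreal $E$, for some $C,\nu>0$.*

*(a) The functions $m_\pm$ and their $X$-derivatives are bounded, and $\mp\operatorname{Im}m_\pm/\operatorname{Im}E\asymp1$.*

*(b) With a suitable normalization $|f_+f_-|\asymp1$. Also $|f_-(X')|\le Ce^{-\nu(X-X')}|f_-(X)|$ for $X'\le X$.*

*(c) For two profiles $U,V$,*
$$|m_-^U-m_-^V|(X)\le C\int_{-\infty}^X|U-V|(X')\,e^{-\nu(X-X')}\,dX' .$$
*The mirror statements hold for $f_+$ and $m_+$. The constants in (c) depend only on $E$ and on a bound for $|U|$ and $|V|$.*

*Proof.* Let $f=f_-$ and $F=\int_{-\infty}^X|f|^2$. Integration by parts gives
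$$\bar ff'=\int_{-\infty}^X\big(|f'|^2+(E-U)|f|^2\big). \tag{4}$$
Hence $\operatorname{Im}(\bar ff')=F\operatorname{Im}E$, and $f$ has no zeros. The local estimate for linear equations with bounded coefficients gives $|f|^2+|f'|^2\le C\int_{X-1}^X|f|^2\le CF$. Therefore $F|\operatorname{Im}E|\le|f|\sqrt{CF}$, and so $F\asymp|f|^2=F'$.

This proves the bounds on $m_-$ and the exponential estimate. The case of $f_+$ is symmetric. Derivatives are bounded by the Riccati equation $m'=E-U-m^2$. The Wronskian $f_+f_-(m_--m_+)$ is constant and $|m_--m_+|\asymp1$, which completes (b). For (c), integrate $(f_U'f_V-f_Uf_V')'=(V-U)f_Uf_V$ and use (b). ∎

## 3. Collisions of a D'Alembert wave with $N$ solitons

In the variables (2), a line soliton is
$$\tfrac12k^2\operatorname{sech}^2\tfrac12(kX+lY+\omega T+\xi_0),\qquad \omega=l(k^4-l^2)/k^2 .$$
It moves relative to the D'Alembert wave when $\omega\neq0$. Reversing all signs if necessary, we may assume $\omega>0$.

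Take $N$ such solitons with distinct pairs $(k_j,l_j)$, and put
$$p_j=\tfrac12(k_j-il_j/k_j),\qquad E_j=p_j^2,\qquad s_j=\operatorname{sgn}k_j .$$
Then $l_j=-2\operatorname{Im}E_j$ and $\omega_j=-4\operatorname{Im}E_j^2>0$. In particular $E_k\ne\bar E_j$.

Let $f_j$ be a nonzero multiple of $f_-(\cdot,E_j)$ if $s_j=1$, and of $f_+(\cdot,E_j)$ if $s_j=-1$. Put $m_j=f_j'/f_j$ and
$$\hat K_{jk}=\frac{m_k-\bar m_j}{E_k-\bar E_j},\qquad K_{jk}=\bar f_j\hat K_{jk}f_k .$$

**Theorem 1.** *For every profile $U$, the formula*
$$u=U+2\partial^2\ln\tau,\qquad \tau=\Big|\det\big(s_j\delta_{jk}+K_{jk}(X)\,e^{l_kY+\omega_kT}\big)\Big| \tag{5}$$
*defines a global real solution of (1), bounded with all its derivatives. Locally uniformly in $(X,Y)$, it tends to $U$ as $T\to-\infty$ and to the profile*
$$U_{\rm out}=U+2(\ln|\det K|)'' \tag{6}$$
*as $T\to+\infty$.*

*Proof.* Use Lemma 1 with $G=S=\operatorname{diag}(s_j)$. A diagonal conjugation shows that $|\det M|=\tau$.

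If $s_j=s_k=1$, then $K_{jk}=\int_{-\infty}^X\bar f_jf_k$. If $s_j=s_k=-1$, then $K_{jk}=-\int_X^\infty\bar f_jf_k$. So the two diagonal blocks of $S\hat K$ are Gram matrices of the functions $f_j/f_j(X)$, while its off-diagonal part is skew-Hermitian.

These Gram matrices are bounded below uniformly in $X$. Otherwise, restrict to a unit interval adjacent to $X$ and apply the Arzelà–Ascoli theorem to the translates. This would give a linear relation among nonzero solutions of $f''+Vf=E_jf$ for some limit potential $V$. That is impossible, because the $E_j$ within one block are distinct. Hence, for some $c>0$ and all $v\in\mathbb C^N$,
$$\operatorname{Re}v^\dagger S\hat Kv\ge c|v|^2,\qquad \operatorname{Re}v^\dagger SMv\ge\sum_j(1+c|\psi_j|^2)|v_j|^2 .$$

Put $\Lambda=\operatorname{diag}(1+|\psi_j|^2)^{1/2}$. Then $\Lambda^{-1}M\Lambda^{-1}$ has a uniformly bounded inverse. By Lemma 2(a), $\Lambda^{-1}M^{(n)}\Lambda^{-1}$ is bounded for every partial derivative $M^{(n)}$ of $M$. Each derivative of $\ln\tau$ is a sum of traces of products of matrices $M^{-1}M^{(n)}$, so it is bounded.

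The limits follow from (5) and $\omega_k>0$. Finally, $U_{\rm out}$ is a profile because $\hat K^{-1}$ is bounded and
$$U_{\rm out}-U=2(\ln|\det\hat K|)''+4\sum_j\operatorname{Re}m_j' . \tag{7}$$ ∎

For $U=0$ we have $\hat K_{jk}=1/(\bar p_j+p_k)$. Cauchy's determinant then turns (5) into the $N$-soliton solution of [1], with interaction coefficients $|p_j-p_k|^2/|p_j+\bar p_k|^2$.

For $N=1$ and $k>0$, the solution is elementary in terms of $h=|f|^2/\int_{-\infty}^X|f|^2$:
$$u=U+h'\Big(1+\tanh\frac\Theta2\Big)+\frac{h^2}2\operatorname{sech}^2\frac\Theta2,\qquad \Theta=\int h\,dX+lY+\omega T,$$
$$U=\frac{\omega}{4l}+\frac{l^2}{4h^2}-r'-r^2,\qquad r=\frac12\Big(h+\frac{h'}h\Big),\qquad U_{\rm out}=U+2h' .$$
Indeed, $m=r-il/(2h)$ solves the Riccati equation for every smooth $h>0$, so $h$ may be prescribed in place of $U$. This has the form of the tanh expansions of [6], but with a free function.

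To compare $U_{\rm out}$ with $U$, let $U$ be a Schwartz function. We recall its scattering data [15]. Let $Hg=\kappa^2g$ with $g\sim e^{\kappa X}$ at $-\infty$. For imaginary $\kappa\neq0$,
$$g=\alpha(\kappa)e^{\kappa X}+\beta(\kappa)e^{-\kappa X}+o(1)\qquad(X\to+\infty).$$
The function $\alpha$ extends analytically to $\operatorname{Re}\kappa>0$. Its zeros $\kappa_1,\dots,\kappa_n>0$ are the bound states, and at these $g\sim\beta(\kappa_i)e^{-\kappa_iX}$.

The data $\alpha,\beta$ determine $U$ uniquely. Replacing $U(X)$ by $U(X-d)$ multiplies $\beta$ by $e^{2\kappa d}$ and leaves $\alpha$ unchanged. Also, $\beta$ vanishes on the imaginary axis exactly when $U$ is an $n$-soliton potential, that is, a soliton molecule of [1] (or zero).

Put
$$R(\kappa)=\prod_{j=1}^N\frac{(\kappa+p_j)(\kappa+\bar p_j)}{(\kappa-p_j)(\kappa-\bar p_j)} .$$
Since $p_j\ne-\bar p_k$, we have $R\equiv1$ exactly when the solitons form mirror pairs $(k,l)$, $(-k,l)$.

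**Theorem 2.** *Let $U$ be a Schwartz profile.*

*(i) There are $N$-soliton solutions $u_\pm$ with wave numbers $(k_j,l_j)$ such that $\sup_{Y,T}|u-u_\pm|\to0$ as $X\to\pm\infty$. Their $j$-th phases differ by $2s_j\ln|\alpha(s_jp_j)|$.*

*(ii) $U_{\rm out}$ is a Schwartz function with scattering data $\alpha$ and $R\beta$.*

*(iii) If $R\not\equiv1$, then $U_{\rm out}$ is a translate of $U$ if and only if $U$ is an $n$-soliton molecule for which all the numbers $\kappa_i^{-1}\ln R(\kappa_i)$ are equal. This forces $n\le2N$.*

*Proof.* Lemma 2(c) with $V=0$ and the Riccati equation show that $m_j-p_j$ is a Schwartz function. By (7), so is $U_{\rm out}$.

(i) We have $f_j\sim c_j^\pm e^{p_jX}$ at $\pm\infty$, with $c_j^+/c_j^-=\alpha(s_jp_j)^{s_j}$. Let $u_\pm$ be given by (5) with $U=0$ and $f_j=c_j^\pm e^{p_jX}$. The normalized matrices $\Lambda^{-1}M^{(n)}\Lambda^{-1}$ of $u$ and of $u_\pm$ differ by $o(1)$, uniformly in $Y$ and $T$. The trace formula used in Theorem 1 gives the claim.

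(ii) Take $G=0$ in Lemma 1. The relation $\chi_Y=i\tilde H\chi$ says that the $j$-th entry of the row $v=fK^{-1}$ solves $v_j''+U_{\rm out}v_j=\bar E_jv_j$. Also $U_{\rm out}-U=2(vf^\dagger)'$. Substitution then shows that
$$\tilde g=g-\sum_jv_j\frac{\bar f_jg'-\bar f_j'g}{\kappa^2-\bar E_j}=g-\sum_{j,k}(\hat K^{-1})_{kj}\frac{g'-\bar m_jg}{\kappa^2-\bar E_j}$$
solves $\tilde g''+U_{\rm out}\tilde g=\kappa^2\tilde g$.

At both ends, $\hat K$ tends to $\hat K_0=(1/(\bar p_j+p_k))$. So $g\mapsto\tilde g$ asymptotically multiplies $e^{\kappa X}$ by
$$D(\kappa)=1-\sum_{j,k}\frac{(\hat K_0^{-1})_{kj}}{\kappa+\bar p_j}=\prod_j\frac{\kappa-p_j}{\kappa+\bar p_j}.$$
The second equality holds because the middle expression vanishes at each $p_j$ and tends to 1 at infinity. The Jost solution of $U_{\rm out}$ is therefore $\tilde g/D(\kappa)$. Hence $\alpha$ is unchanged and $\beta$ is multiplied by $D(-\kappa)/D(\kappa)=R(\kappa)$.

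(iii) By uniqueness, $U_{\rm out}(X)=U(X-d)$ if and only if $(R-e^{2\kappa d})\beta=0$ on the imaginary axis and at the $\kappa_i$. Since $R$ is rational and nonconstant, $R-e^{2\kappa d}$ has only isolated zeros. So the condition says that $\beta=0$ on the imaginary axis and $\ln R(\kappa_i)=2d\kappa_i$ for all $i$.

In that case $\ln R-2d\kappa$ vanishes at $0,\kappa_1,\dots,\kappa_n$. Its derivative is
$$\sum_j4\operatorname{Re}\frac{p_j}{p_j^2-\kappa^2}-2d ,$$
whose numerator is a nonzero polynomial of degree at most $2N$ in $\kappa^2$. Rolle's theorem gives $n\le2N$. ∎

In particular, a single moving soliton always deforms a molecule of three or more solitons.

## 4. Transverse stability of the D'Alembert waves

Perturb $\varphi=\Phi$ by $q(X)e^{i\eta(Y+4ET)}$ with $\eta>0$. Negative $\eta$ follows by conjugation, and $Y$-independent perturbations only give another D'Alembert wave. Linearizing (3) gives
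$$\mathcal Lq:=\big(q'''+4(U-E)q'+2U'q\big)'+\eta^2q=0 .$$
As for the KP equation [9,10], define $\Sigma_\eta$ as the set of $E$ for which $\mathcal L:H^4(\mathbb R)\to L^2(\mathbb R)$ is not invertible. It is symmetric about the real axis, and a nonreal point corresponds to the growth rate $4\eta|\operatorname{Im}E|$. We call the wave *stable at $\eta$* if $\Sigma_\eta\subset\mathbb R$, and *spectrally stable* if this holds for all $\eta>0$.

Let $\Gamma(U)$ be the set of all limits
$$\gamma(E)=\lim_{n\to\infty}\frac1{|I_n|}\int_{I_n}\operatorname{Re}m_-(X,E)\,dX,\qquad \operatorname{Im}E>0,$$
along intervals with $|I_n|\to\infty$. By Lemma 2 and Montel's theorem, every such sequence of intervals has a subsequence along which the limit exists, and $\gamma$ is positive and harmonic. We call these functions the *Lyapunov exponents* of $U$. A periodic or almost periodic profile has just one, the usual exponent [16].

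With $\varsigma^2=|E|+\|U\|_\infty$, the quantity $\varsigma^2|f|^2+|f'|^2$ grows at rate at most $2\varsigma$. Thus $\gamma\le\varsigma$, and Herglotz's representation shows that $\gamma$ is the Poisson integral of its boundary values $\gamma(\lambda)$, $\lambda\in\mathbb R$. The real part of (4) also gives
$$\gamma(E)\ge\sqrt{\operatorname{Re}E-\|U\|_\infty}\qquad\text{when }\operatorname{Re}E>\|U\|_\infty . \tag{8}$$

**Theorem 3.** *Let $U$ be any profile.*

*(i) A point $E$ with $\operatorname{Im}E>0$ belongs to $\Sigma_\eta$ if and only if*
$$\gamma(E+\eta/2)=\gamma(E-\eta/2)\quad\text{for some }\gamma\in\Gamma(U).$$

*(ii) The wave is stable at $\eta$ if and only if every $\gamma\in\Gamma(U)$ satisfies $\gamma(\lambda+\eta)\ge\gamma(\lambda)$ for almost all real $\lambda$. Hence it is spectrally stable if and only if every Lyapunov exponent is nondecreasing on the real axis, up to a null set.*

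*Proof. Step 1: diagonalization.* As in the dressing method [8], we use products of eigenfunctions. Let $E_{1,2}=E\pm\eta/2$, $Hg_j=E_jg_j$ and $q=g_1g_2$. Differentiation gives
$$\begin{pmatrix}q\\q'\\q''\\q'''\end{pmatrix}=\begin{pmatrix}1&0&0&0\\0&1&1&0\\2(E-U)&0&0&2\\-2U'&4(E-U)-\eta&4(E-U)+\eta&0\end{pmatrix}\begin{pmatrix}g_1g_2\\g_1'g_2\\g_1g_2'\\g_1'g_2'\end{pmatrix}. \tag{9}$$
Since $(g_1g_2'-g_1'g_2)'=-\eta q$, the last row implies $\mathcal Lq=0$. The matrix in (9) has determinant of modulus $4\eta$.

Write $\mathcal Lq=0$ as $Z'=\mathcal AZ$ with $Z=(q,q',q'',q''')$. The operator $\mathcal L$ is invertible exactly when $\partial-\mathcal A:H^1\to L^2$ is. One direction is immediate. For the other, consider $(\partial-\mathcal A)Z=J$. Subtracting $(\partial+1)^{-1}J$ from $Z$ makes the right side smoother by one derivative. After three such steps, elimination gives a scalar equation for $\mathcal L$ with right side in $L^2$.

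The four products $f_\pm(E_1)f_\pm(E_2)$, with independent signs, give the fundamental matrix
$$P(X)\operatorname{diag}\big(f_\pm(E_1)f_\pm(E_2)\big).$$
Here $P$ is the matrix in (9) times a matrix with columns $(1,m_\pm(E_1))\otimes(1,m_\pm(E_2))$. By Lemma 2(a), $P$, $P'$ and $P^{-1}$ are bounded. Therefore $\mathcal L$ is invertible if and only if all four scalar operators
$$\partial-m_\pm(E_1)-m_\pm(E_2) \tag{10}$$
are invertible.

*Step 2: scalar operators.* Let $c(X)$ be bounded and continuous. We claim that $\partial-c$ is invertible if and only if the means of $\operatorname{Re}c$ over all sufficiently long intervals are bounded away from zero. This is the scalar case of the dichotomy criterion [17], and it has a short proof.

If the means are bounded away from zero, they have one sign by continuity. The kernel $\pm\exp\int_{X'}^Xc$ on the appropriate half-line decays exponentially in $|X-X'|$ and gives the inverse.

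Conversely, let the inverse have norm at most $1/(2\nu)$ on $L^2$. Put $v=\exp\int c$. For an interval $I=[X_1,X_2]$ with midpoint $X_0$, put $\zeta=\exp(\nu\operatorname{dist}(X,\mathbb R\setminus I))-1$. Then $(\partial-c)(\zeta v)=\zeta'v$, and $|\zeta'|\le\nu(\zeta+1)$ on $I$. It follows that
$$\int_I(\zeta^2-1)|v|^2\le0 .$$
The integrand is negative only within distance $\nu^{-1}\ln2$ of the endpoints. Since $c$ is bounded, for long $I$ we get
$$|v(X_0)|\le Ce^{-\nu|I|/2}\max_{i=1,2}|v(X_i)| .$$
The transposed operator gives the same inequality for $1/v$. Multiplying the two yields $|\int_I\operatorname{Re}c|\ge\nu|I|-C'$, which proves the claim.

*Step 3: the spectrum.* By Lemma 2(b), the means of $\operatorname{Re}m_-$ over long intervals are bounded below by a positive number. The means of $\operatorname{Re}m_+$ are their negatives, up to $O(1/|I|)$. So the two operators (10) with equal signs are always invertible.

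The two with opposite signs fail to be invertible exactly when the means of $\operatorname{Re}(m_-(E_1)-m_-(E_2))$ tend to zero along some intervals of growing length. Passing to a subsequence that defines a $\gamma$ proves (i).

*Step 4: monotonicity.* The harmonic function $\delta(E)=\gamma(E+\eta/2)-\gamma(E-\eta/2)$ is the Poisson integral of its boundary values. By (8), it is positive somewhere. If its boundary values are nonnegative almost everywhere, then $\delta>0$ in the half-plane. Otherwise $\delta$ is also negative somewhere, so it has a zero. Now (ii) follows from (i). ∎

To apply the criterion, we recall some facts about a smooth periodic potential [18].

- Its exponent $\gamma$ is continuous up to the real axis and vanishes exactly on the spectrum.
- To the right of the spectrum, $\gamma$ increases to infinity.
- The lengths of the successive bands tend to infinity, and those of the gaps tend to zero.
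- By Borg's theorem, a nonconstant potential has at least one open gap.

**Theorem 4.** *Let $U$ be a profile.*

*(i) Suppose that the mean of $|U'|$ over an interval tends to zero as its length grows, uniformly in its position. Then the wave is spectrally stable. This includes every profile with limits at $\pm\infty$.*

*(ii) Suppose that $U-U_\pm\to0$ as $X\to\pm\infty$, where $U_\pm$ are periodic profiles, not both constant. Then the wave is spectrally unstable. It is unstable at every $\eta>0$ if one of $U_\pm$ has infinitely many open gaps. Otherwise it is stable at all large $\eta$.*

*(iii) In case (ii), suppose also that $U-U_\pm$ is integrable near $\pm\infty$. Then there are $\rho>0$ and a global solution $u$, bounded with all its derivatives, periodic and nonconstant in $Y$, such that*
$$\sup_{X,Y}|\partial_X^i\partial_Y^j(u-U)|\le C_{ij}e^{\rho T}\qquad(T\le0,\ \ i,j\ge0). \tag{11}$$
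*Thus arbitrarily small perturbations of $U$ evolve to a fixed distance from every D'Alembert wave. If one of $U_\pm$ is constant, $u-U$ can be chosen exponentially localized in $X$.*

*Proof.* (i) Fix $X$ and apply Lemma 2(c) with the constant potential $V=U(X)$. This gives
$$\big|m_-(X,E)-\sqrt{E-U(X)}\big|\le C\int_0^\infty|U'(X-s)|e^{-\nu s}\,ds .$$
The means of the right side tend to zero. So each $\gamma$ is a limit of averages of functions $\operatorname{Re}\sqrt{E-c}$ with real $c$. These increase along horizontal lines, and Theorem 3 applies. If $U$ has limits at $\pm\infty$, then $U'\to0$ because $U''$ is bounded.

(ii) Let $\gamma_\pm$ be the exponents of $U_\pm$. By Lemma 2(c), $\Gamma(U)$ contains $\gamma_\pm$ and consists of convex combinations of them.

If $\lambda$ lies in an open gap of $U_\pm$ and $\lambda+\eta$ lies in a band, then $\gamma_\pm(\lambda+\eta)=0<\gamma_\pm(\lambda)$. The strict inequality persists near $\lambda$, so the wave is unstable at $\eta$. Borg's theorem supplies such a pair $(\lambda,\eta)$. With infinitely many open gaps, a sufficiently remote gap works for any given $\eta$.

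With finitely many open gaps, the gaps form a bounded set on which $\gamma_\pm$ is bounded. Then $\gamma_\pm(\lambda+\eta)\ge\gamma_\pm(\lambda)$ for all $\lambda$ once $\eta$ is large.

(iii) Put $\delta_\pm(E)=\gamma_\pm(E+\eta/2)-\gamma_\pm(E-\eta/2)$. Choose $\eta$ so that one of these functions takes negative values. Both are positive near large real $E$. Hence $\min(\delta_+,\delta_-)=0$ at some $E$ with $\operatorname{Im}E>0$.

By Lemma 2(b,c) and the integrability assumption,
$$\ln|f_-(E_1)f_+(E_2)|=\delta_\pm X+O(1),\qquad \ln|f_-(E_2)f_+(E_1)|=-\delta_\pm X+O(1)$$
as $X\to\pm\infty$. The first product is bounded if $\delta_+=0$, and the second is bounded if $\delta_-=0$. Call the bounded one $q=f_-(E')f_+(E'')$.

Apply Lemma 1 to $f_-(E')$ and $\overline{f_+(E'')}$, whose eigenvalues are $E'$ and $\overline{E''}$. Take $G_{11}=G_{22}=0$ and $G_{12}=G_{21}=1$. Then
$$-\det M=|1+AQ|^2+B|Q|^2,\qquad Q=q(X)\,e^{i(E'-E'')(Y+4ET)}, \tag{12}$$
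$$A=\frac{m_-(E')-m_+(E'')}{E'-E''},\qquad B=-\frac{\operatorname{Im}m_-(E')\,\operatorname{Im}m_+(E'')}{(\operatorname{Im}E)^2}.$$
By Lemma 2, $A$ and $B$ are bounded with all derivatives, and $B\asymp1$. So $-\det M\asymp1+|Q|^2$, and each derivative of $\det M$ is $O(|Q|+|Q|^2)$. The solution is therefore global and bounded with all derivatives. It has period $2\pi/\eta$ in $Y$.

After applying $(Y,T)\to(-Y,-T)$ if necessary, $|Q|=|q|e^{\rho T}$ with $\rho=4\eta\operatorname{Im}E$. This gives (11). Since $(AQ)_X=Q$,
$$u=U+4\operatorname{Re}Q_X+O(e^{2\rho T})\qquad(T\to-\infty).$$
The function $q$ is not constant, because $\mathcal Lq=0$ would then force $2U''+\eta^2=0$. So $u$ depends on $Y$ at some time $T_0$. Starting this solution at earlier and earlier times gives arbitrarily small perturbations, all of which reach the same state $u(T_0)$.

If $U_-$ is constant, then $\delta_->0$ everywhere. Choose instead a point $E$ with $\delta_+<0$. Then $q=f_-(E_1)f_+(E_2)$ decays exponentially at both ends, and so does $u-U$. The case of constant $U_+$ is symmetric. ∎

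The solution (12) plays the role for these waves that Zakharov's solution [7] plays for the unstable KP-I line soliton. The theorems decide all the examples displayed in Fig. 3 of [1].

*Example 1. Few-cycle and envelope solitons.* The profiles $\operatorname{sech}^2X\cos cX$ are spectrally stable for all $c$. For $c\ne0$ they change sign, whereas soliton molecules are positive. By Theorem 2, any single moving soliton changes their shape.

*Example 2. Kinks and periodic kinks.* The profile $\tanh X\,(1-c\cos X)$ is spectrally stable for $c=0$ and nonlinearly unstable for every $c\ne0$. A nonconstant Mathieu potential has all its gaps open [18], so every transverse wave number is unstable.

*Example 3. Kink molecules.* The kink–kink molecule is spectrally stable. Its periodically modulated version has one constant end and one periodic end. It is destroyed by arbitrarily small perturbations that are localized in $X$.

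*Example 4. Dissipative solitons.* The kink–antikink molecule is spectrally stable. Its modulated version tends to $\frac12c_1\cos cX$ at both ends and is nonlinearly unstable whenever $cc_1\ne0$.

## 5. Conclusions and discussions

The solitons and the D'Alembert waves of the cKP3-4 equation belong to one family (5), which contains an arbitrary profile and any number of moving solitons. This settles the interaction problem posed in [1]. A localized wave changes only the phases of the solitons. The solitons preserve its transmission coefficient but in general change its shape, in contrast with the linear wave equation.

The freedom of shape is also limited by stability. A wave is spectrally stable exactly when its Lyapunov exponents are monotone. Among asymptotically periodic profiles, this means exactly that both ends are constant.

The stability proved here is spectral, while the instability in Theorem 4(iii) is nonlinear. We have not proved nonlinear stability of the spectrally stable waves, and that remains open.
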